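# Fréchet means in Wasserstein space: the Zemel–Panaretos conjecture, unconditional convergence, and a $k^{-2}$ rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zemel and Panaretos proved that their Procrustes algorithm converges to the Wasserstein Fréchet mean if the Karcher mean is unique. They conjectured uniqueness for well-behaved positive densities on a convex set. We show that the conjecture holds exactly when the dimension is one or there are at most two measures. Otherwise, for an open dense set of smooth positive data, there is a continuum of Karcher means, and the algorithm misses the Fréchet mean from every smooth positive start. We then add a mixing step, which needs no further transport problems, and prove convergence to the Fréchet mean for all absolutely continuous data and starting points. For densities bounded above and below on a bounded convex set, we improve the best known rate from $k^{-1/2}$ to $k^{-2}$. For Gaussian data, we show that the original algorithm converges from every absolutely continuous start.

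## 1. Introduction

Let $\mathcal P_2$ be the space of probability measures on $\mathbb R^d$ with finite second moment, with the metric $W_2$. *Regular* means absolutely continuous. Fix weights $\lambda_i>0$ with sum $1$. For data $(\mu^1,\dots,\mu^N)\in\mathcal P_2^N$ put
$$F(\gamma)=\frac12\sum_{i=1}^N\lambda_iW_2^2(\gamma,\mu^i),\qquad F^*=\min_{\mathcal P_2} F .$$
For regular data the minimiser $\bar\mu$, the *Fréchet mean*, is unique [AC, Prop. 3.5].

For regular $\gamma\in\mathcal P_2$, let $\nabla\varphi_i$ be the optimal map from $\gamma$ to $\mu^i$, with $\varphi_i$ convex. Put
$$T_\gamma=\sum_i\lambda_i\nabla\varphi_i,\qquad u_\gamma=\frac{|x|^2}2-\sum_i\lambda_i\varphi_i,\qquad G\gamma=T_\gamma\#\gamma .$$
The *Procrustes algorithm* is $\gamma_{k+1}=G\gamma_k$. A *Karcher mean* is a regular $\gamma$ with $T_\gamma=\mathrm{id}$ $\gamma$-a.e. We call the data *standard* if they are regular and one has a bounded density. For every algorithm below, one *iteration* solves $N$ pairwise transport problems exactly.

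### Known results

The main theorem of Zemel and Panaretos [ZP, Thm 3, Cor. 2] was obtained independently, with general weights, by Álvarez-Esteban et al. [ABCM].

> For standard data, the Procrustes iterates are precompact in $\mathcal P_2$ and their limit points are Karcher means. If the Karcher mean is unique, they converge to $\bar\mu$.

Zemel and Panaretos conjectured [ZP, Remark 2] that the Karcher mean is unique in each of two cases:

- **(C1)** the data have bounded, positive, $C^1$ densities on $\mathbb R^d$;
- **(C2)** the data live on a bounded open convex set, with densities bounded above and away from zero there.

Examples with several Karcher means are known [ABCM, BFRT, CNX]. To my knowledge, none satisfies (C1) or (C2). The stochastic versions [BFRT, CNX] still need uniqueness or additional structure to reach $\bar\mu$. For Gaussian data and a Gaussian start, convergence is known [ZP, ABCM] and is linear [CMRS, ACGS].

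For the unregularised nonparametric problem in the continuum, the best global rates I know are of order $k^{-1/2}$. Kim, Zhou, Zhu and Chen [KZZC] obtain this rate for a dual method, under boundedness assumptions along the iterates. Xu, Zhu and Chen [XZC] obtain it for the best iterate of mirror descent on a compact convex domain. They note that their result gives neither convergence of the whole sequence nor a rate in $W_2$.

### New results

**Theorem A (the conjecture fails generically).** Let $d\ge2$ and $N\ge3$. There is an open set $\mathcal U\subset\mathcal P_2^N$ with the following properties. For every nonempty open convex $\Omega\subseteq\mathbb R^d$, the members of $\mathcal U$ concentrated on $\Omega$ are dense among all tuples concentrated on $\Omega$. For all standard data in $\mathcal U$, there are $\eta>0$ and a closed ball $B$ with $\bar\mu(B)=0$ such that:

1. For every small $m>0$ there is a Karcher mean $\mu_m$ with $\mu_m(B)=m$, and $\mu_m\to\bar\mu$ as $m\to0$.
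2. If $\gamma_0$ is regular, $F(\gamma_0)\le F^*+\eta$ and $\gamma_0(B)>0$, then $\inf_kW_2(G^k\gamma_0,\bar\mu)>0$.
3. If the data have positive $C^\alpha_{\rm loc}$ densities on $\mathbb R^d$, where $0<\alpha<1$, then $\inf_kW_2(G^k\gamma_0,\bar\mu)>0$ for **every** $\gamma_0\in\mathcal P_2$ with such a density.

Each of the classes (C1) and (C2) is dense among the tuples on its domain. So the conjecture fails on a relatively open and dense subset of each class, in the $W_2$ topology. Part 3 includes the start $\gamma_0=\mu^i$ suggested in [ZP].

The algorithm therefore has to be changed. Let $\omega$ be the standard Gaussian measure. Take $a_k\in(0,1]$ with $a_k\to0$ and $\sum a_k=\infty$. Put $A_k=1+a_1+\dots+a_k$ and $\theta_k=a_k/A_k$. Starting from a regular $\gamma_0$ and the function $z_1\equiv1$, define
$$
\begin{aligned}
\rho_k&=(1-\theta_k)\gamma_{k-1}+\theta_k\big((1-a_k)z_k+a_k\big)\,\omega,\\
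\gamma_k&=G\rho_k,\\
z_{k+1}&=\big(z_k-a_k(1-a_k)u_{\rho_k}-c_k\big)_+ ,
\end{aligned}\tag{1}
$$
where the constant $c_k$ makes $\int z_{k+1}\,d\omega=1$. The last two lines use the same $N$ transport problems.

**Theorem B (unconditional convergence).** For all regular data and every regular $\gamma_0\in\mathcal P_2$, the sequence (1) satisfies $W_2(\gamma_k,\bar\mu)\to0$. For every probability measure $\sigma=f\omega$ with $f\in L^2(\omega)$,
$$F(\gamma_k)\le F(\sigma)+\frac{F(\gamma_0)+\frac12\|f-1\|_{L^2(\omega)}^2+F(\omega)\sum_{j\le k}a_j^2}{A_k}.\tag{2}$$

This requires no uniqueness of Karcher means, no bound on the densities, and no compactness of the supports.

**Theorem C (rate $k^{-2}$).** Let $\Omega$ be bounded, open and convex, with diameter $D$. Suppose each $\mu^i$ has a density $g_i$ with respect to the uniform probability on $\Omega$, with
$$g_i\le M,\qquad p_i\le g_i\le\kappa p_i\quad\text{for some log-concave function }p_i\ge0 .$$
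The algorithm of Section 5.2 produces, after $k=2^s-1$ iterations, a density $w_s$ with
$$F(w_s)-F^*\le\frac{10^5\,\kappa MD^2}{(k+1)^2}.$$
The optimal maps from $\mu^i$ to $w_s$ converge to those from $\mu^i$ to $\bar\mu$ at rate $O(1/k)$ in $L^1(\mu^i)$. Also $W_1(w_s,\bar\mu)=O(1/k)$ and $W_2(w_s,\bar\mu)=O(k^{-1/2})$.

Taking $p_i$ constant covers all of (C2). Uniform measures on different convex bodies are also covered.

**Theorem D (uniqueness).** For standard data, $\bar\mu$ is the only Karcher mean in each of these cases:

1. $d=1$;
2. $N=2$, and $\mu^1$ is equivalent to Lebesgue measure on an open convex set;
3. all $\mu^i$ are nondegenerate Gaussians.

Hence in these cases the original algorithm converges to $\bar\mu$ from every regular start.

Case 1 is classical, and $N=1$ is trivial. Theorems A and D together decide the conjecture for every $(d,N)$.

## 2. Preliminaries

We use Brenier's theorem, Kantorovich duality and the monotonicity of supports of optimal couplings, as in [V]. The functional $F$ is convex under mixtures. Duality gives, for regular $\gamma$,
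$$F(\sigma)\ge F(\gamma)+\int u_\gamma\,d(\sigma-\gamma)\qquad\text{if }\sigma\in\mathcal P_2,\ u_\gamma\in L^1(\sigma).\tag{3}$$

For $y\in(\mathbb R^d)^N$ put $b(y)=\sum\lambda_iy_i$. A *multicoupling* is a random vector $Y$, or its law, with $Y_i\sim\mu^i$. It is *optimal* if it attains $V=\max\mathbb E|b(Y)|^2$. The identity
$$\sum_i\lambda_i|x-y_i|^2=|x-b(y)|^2+\sum_i\lambda_i|y_i|^2-|b(y)|^2$$
shows that $2F^*=\sum\lambda_i\mathbb E|Y_i|^2-V$, as in [AC, §4].

To a regular $\gamma$ we *associate* the pair $(X,Y)$, where $X\sim\gamma$ and $Y_i=\nabla\varphi_i(X)$. Then $b(Y)=T_\gamma(X)$, and the same identity gives
$$2\big(F(\gamma)-F^*\big)=\mathbb E|X-b(Y)|^2+\big(V-\mathbb E|b(Y)|^2\big),\tag{4}$$
$$F(G\gamma)\le F(\gamma)-\frac12\int|T_\gamma-\mathrm{id}|^2\,d\gamma .\tag{5}$$

We also use the following facts from [ZP, Lemma 1, Cor. 1, proof of Prop. 4] and [ABCM]. For standard data, $\bar\mu$ is a Karcher mean. If the data and $\gamma$ have Lebesgue densities $g_i$ and $\rho$, then $G\gamma$ is regular. Its density at $T_\gamma(x)$ is $\rho(x)/\det\sum\lambda_iH_i$, where $H_i=\nabla^2\varphi_i(x)$ and $\rho(x)=g_i(\nabla\varphi_i(x))\det H_i$.

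Now $\det\sum\lambda_iH_i$ is at least $\lambda_j^d\det H_j$ for each $j$, and at least $\prod(\det H_i)^{\lambda_i}$. Therefore
$$\text{the density of }G\gamma\text{ is at most }\ C_0:=\min\Big\{\min_j\lambda_j^{-d}\|g_j\|_\infty,\ \max_i\|g_i\|_\infty\Big\}.\tag{6}$$

**Lemma 1.** Let data $\mu_n$ converge to $\mu$ in $\mathcal P_2^N$, with functionals $F_n$. Let $\gamma_n$ be regular with $F_n(\gamma_n)-F_n^*\to0$. Then the laws of the associated pairs $(X_n,Y_n)$ are $W_2$-precompact. Every limit is the law of $(b(Y),Y)$ for an optimal multicoupling $Y$ of $\mu$.

*Proof.* Both terms on the right of (4) are nonnegative, so both tend to $0$. The laws of $Y_n$ are tight with uniformly integrable second moments, hence precompact. Gluing couplings gives $|\sqrt{V_n}-\sqrt V|\le\sum\lambda_iW_2(\mu^i_n,\mu^i)\to0$. So every limit $Y$ has $\mathbb E|b(Y)|^2=V$. Finally, $X_n-b(Y_n)\to0$ in $L^2$. ∎

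In particular, for fixed regular data, $F(\gamma_n)\to F^*$ implies $W_2(\gamma_n,\bar\mu)\to0$.

## 3. Proof of Theorem A

We construct a ball that $\bar\mu$ does not charge, but from which $G$ cannot remove mass once the iterate is nearly optimal.

### 3.1 Traps

Call elements of $(\mathbb R^d)^N$ *rows*. A *reshuffle* of three rows $o,p,q$ permutes $(o_i,p_i,q_i)$ separately for each $i$. It is *improving* if it strictly increases $|b(o)|^2+|b(p)|^2+|b(q)|^2$.

Three rows in the support of an optimal multicoupling $\pi$ admit no improving reshuffle. Otherwise the same permutations improve all triples in three small neighbourhoods. Sample independently from $\pi$ conditioned on these neighbourhoods. Replacing a small common multiple of the three conditional laws by the laws of the reshuffled samples preserves the marginals and improves $\pi$.

**Definition.** A finitely supported tuple $\nu$ *has a trap* if it has exactly one optimal multicoupling, with support $S$, and there is a row $o$ such that:

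- **(T1)** for every $i$, the point $b(o)$ is interior to $\operatorname{conv}\{b(s):s\in S,\ s_i=o_i\}$;
- **(T2)** for some $p,q\in S$, the rows $o,p,q$ admit an improving reshuffle.

**Lemma 2.** If $\nu$ has a trap, there are a closed ball $B$, a number $\eta>0$ and an open neighbourhood $\mathcal V$ of $\nu$ such that, for all standard data in $\mathcal V$:

(i) $\bar\mu(B)=0$;

(ii) $(G\gamma)(B)\ge\gamma(B)$ for every regular $\gamma$ with $F(\gamma)\le F^*+\eta$.

*Proof.* Choose $r>0$ so that the closed ball of radius $2r$ about $b(o)$ lies in all the hulls in (T1). Let $B$ be the concentric closed ball of radius $r$.

Take any $\mu_n\to\nu$ and $\gamma_n$ as in Lemma 1, and let $Q_n$ be the law of $(X_n,Y_n)$. The optimal multicoupling of $\nu$ is unique, so the whole sequence $Q_n$ converges. Hence for each $s\in S$ there are points $(x_n^s,y_n^s)\in\operatorname{supp}Q_n$ tending to $(b(s),s)$.

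*Claim: if $(x_n,y_n)\in\operatorname{supp}Q_n$ and $x_n\in B$, then $y_n\to o$.*

Fix $i$ and put $v_n=y_{n,i}-o_i$. The ball of radius $r$ about $x_n$ lies in the $i$-th hull. So some $s=s(n)\in S$ with $s_i=o_i$ satisfies $\langle v_n,b(s)-x_n\rangle\ge r|v_n|$. The support of $(X_n,Y_{n,i})$ is monotone and $S$ is finite, so for some $\varepsilon_n\to0$,
$$(r-\varepsilon_n)|v_n|\le\langle v_n,x_n^s-x_n\rangle\le\langle y^s_{n,i}-o_i,\,x_n^s-x_n\rangle\longrightarrow0 .$$
This proves the claim.

Suppose (ii) fails for every $\mathcal V$ and $\eta$. Then there are such sequences with $\gamma_n\{x\in B:T_{\gamma_n}(x)\notin B\}>0$. This gives support points with $x_n\in B$ and $b(y_n)\notin B$. But $b(y_n)$ tends to the centre of $B$, a contradiction.

Suppose (i) fails for every $\mathcal V$. Take $\gamma_n=\bar\mu_n$ with $\bar\mu_n(B)>0$. By (4), $Y_n$ is optimal. By the claim, its support contains rows $y_n,y_n^p,y_n^q$ tending to $o,p,q$. By (T2), these admit an improving reshuffle for large $n$, a contradiction. ∎

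### 3.2 Construction of traps

For finitely supported data, the multicouplings of the labelled atoms form a polytope, and $\mathbb E|b(Y)|^2$ is linear on it. Moving the atoms changes the objective but not the polytope. Since there are finitely many vertices, we have:

**(LP)** After a sufficiently small move of the atoms, every optimiser is one of the optimisers before the move.

**Lemma 3.** If $d\ge2$ and $N\ge3$, some tuple has a trap.

*Proof.* Let $e_1,e_2,e_3\in\mathbb R^d$ be unit vectors at mutual angles of $120^\circ$. Identify $s\in\mathbb R^3$ with the row
$$(s_1e_1/\lambda_1,\ s_2e_2/\lambda_2,\ s_3e_3/\lambda_3,\ 0,\dots,0).$$
Then
$$|b(s)|^2=\tfrac32(s_1^2+s_2^2+s_3^2)-\tfrac12(s_1+s_2+s_3)^2.\tag{7}$$

Choose numbers $a_{ik}$ for $1\le i\le3$ and $0\le k\le d$, whose moduli are distinct elements of $\{10,10^2,\dots\}$. Take $a_{i0}<0$, and $a_{ik}>0$ for $k\ge1$. The *guard* $R^{ik}$ is the triple with entries $0,\ a_{ik},\ -a_{ik}$ in positions $i,\ i+1,\ i+2$ modulo $3$. Let $\pi$ be uniform on the guards and the two further rows
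$$p=(1,1,-2),\qquad q=(2,-1,-1).$$

*The law $\pi$ is the unique optimal multicoupling of its marginals.* All its triples have sum zero. By (7), the optimisers are exactly the multicouplings concentrated on zero-sum triples.

Consider a zero-sum triple of atoms whose largest modulus is $10^n$, with $n\ge1$. Since $2\max(2,10^{n-1})<10^n$, a second entry has the same modulus. So the triple is a guard. Each atom $a_{ik}$ can therefore be used only in its own guard, which must receive its full mass.

The guards exhaust the zeros. What remains is $\{1,2\}\times\{1,-1\}\times\{-2,-1\}$, whose only zero-sum triples are $p$ and $q$. This proves uniqueness.

We now make two small moves of nonzero atoms, each of which belongs to a single row. By (LP), the moved rows still form the unique optimum. Take $o=0$.

*First move.* Fix $i\le3$. The vectors $b_k=b(R^{ik})=a_{ik}(e_{i+1}-e_{i+2})$ satisfy $b_0=-c(b_1+\dots+b_d)$ for some $c>0$. Move the atom in position $i+1$ of each of these guards slightly in $\mathbb R^d$, so that $b_1,\dots,b_d$ become linearly independent and the relation persists. Then $0$ is interior to $\operatorname{conv}\{b_0,\dots,b_d\}$. This gives (T1) for $i\le3$. For $i>3$ every row has $s_i=0$, so (T1) holds as well.

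*Second move.* Replace $p$ by $(1+\delta,1+\delta,-2)$ with small $\delta>0$. The rows $o,p,q$ can be reshuffled into
$$(0,1+\delta,-1),\qquad(1+\delta,-1,0),\qquad(2,0,-2).$$
The total of the squared row sums drops from $4\delta^2$ to $2\delta^2$. By (7), this gives (T2). ∎

**Lemma 4.** For every nonempty open convex $\Omega$, tuples with a trap and with all atoms in $\Omega$ are dense among tuples concentrated on $\Omega$.

*Proof.* It suffices to approximate a finitely supported tuple in $\Omega$. Let $\sum_k\pi_k\delta_{y^k}$ be an optimal multicoupling, with distinct rows and $\pi_k>0$. The points $x^k=b(y^k)$ are distinct. Indeed, if two rows had the same mean $x$, swapping an entry in which they differ would give means $x\pm v$ with $v\ne0$, an improvement.

Put $z_i^k=(1-t)y_i^k+tx^k\in\Omega$. For small $t>0$ and each $i$, these points are distinct. A multicoupling of the measures $\sum_k\pi_k\delta_{z_i^k}$ has the form $(z_i^{K_i})_i$, where each index $K_i$ has law $(\pi_k)$. With $V$ the value of the original problem,
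$$\Big\|\sum_i\lambda_iz_i^{K_i}\Big\|_{L^2}\le(1-t)\Big\|\sum_i\lambda_iy_i^{K_i}\Big\|_{L^2}+t\Big\|\sum_i\lambda_ix^{K_i}\Big\|_{L^2}\le\sqrt V,$$
because $\|x^{K_i}\|_{L^2}^2=V$ for each $i$. By strict convexity of $|\cdot|^2$, equality holds exactly when $K_1=\dots=K_N$ almost surely. So the new tuple has a unique optimal multicoupling.

Let $\nu$ be the tuple of Lemma 3. For each $i$, replace the atom $z_i^1$ by the image of $\pi_1\nu^i$ under $y\mapsto z_i^1+\varepsilon y$. Apply (LP) at $\varepsilon=0$. For small $\varepsilon$, every optimiser keeps the rows $z^k$ with $k\ge2$, and couples the inserted atoms with one another.

On such couplings the objective equals a constant plus $\pi_1\varepsilon^2$ times the objective for $\nu$, because the cross term is fixed by the marginals. The optimum is therefore unique. Both (T1) and (T2) are preserved by the map $s\mapsto z^1+\varepsilon s$. Taking $t$ and then $\varepsilon$ small finishes the proof. ∎

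### 3.3 End of the proof

Let $\mathcal U$ be the union of the neighbourhoods from Lemma 2, over all tuples with a trap. Lemma 4 gives the density statement. Fix standard data in $\mathcal U$, with the corresponding $B$ and $\eta$.

*Part 1.* Let $C=\max(C_0,1/|B|)$ and
$$\mathcal K_m=\{\gamma\in\mathcal P_2:\ \gamma\le C\,\mathrm{Leb},\ \gamma(B)\ge m\}.$$
This set is convex and weakly closed in $\mathcal P_2$. It contains $(1-m)\bar\mu+m\,\mathrm{Unif}(B)$. The functional $F$ is weakly lower semicontinuous and bounds second moments, so it has a minimiser $\mu_m$ on $\mathcal K_m$. Moreover $F(\mu_m)\le F^*+O(m)$, so $\mu_m\to\bar\mu$ by Lemma 1.

For small $m$, Lemma 2(ii) and (6) give $G\mu_m\in\mathcal K_m$. By (5) and minimality, $\mu_m$ is a Karcher mean.

Since $\bar\mu(B)=0$, we have $\mu_m\ne\bar\mu$ and hence $F(\mu_m)>F^*$. If $\mu_m(B)>m$, mixing in a little of $\bar\mu$ would lower $F$ within $\mathcal K_m$. Thus $\mu_m(B)=m$.

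*Part 2.* By (5) and Lemma 2(ii), all iterates lie in the closed set $\{\gamma:\gamma(B)\ge\gamma_0(B)\}$. This set does not contain $\bar\mu$.

*Part 3.* By [CF, Thm 1], the optimal map between two positive $C^\alpha_{\rm loc}$ densities on $\mathbb R^d$ is a $C^{1,\alpha}_{\rm loc}$ diffeomorphism of $\mathbb R^d$. So if $\gamma$ has such a density, each $\varphi_i$ is superlinear and has positive definite Hessian. The same holds for $\sum\lambda_i\varphi_i$. Hence $T_\gamma$ is a $C^{1,\alpha}_{\rm loc}$ diffeomorphism of $\mathbb R^d$, and $G\gamma$ again has a positive $C^\alpha_{\rm loc}$ density.

Every iterate therefore charges $B$, and none equals $\bar\mu$. If the infimum were $0$, some iterate would satisfy $F\le F^*+\eta$. Part 2, applied from that iterate, gives a contradiction. ∎

## 4. Proof of Theorem B

The averaging in (1) follows the quasi-monotone subgradient method [NS]. Using a descent step to pay for the error of a projected step is the idea of linear coupling [AO]. Here the two steps belong to different geometries, and the Gaussian Poincaré inequality connects them.

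Norms and inner products in this section are those of $L^2(\omega)$. Let
$$\mathcal D=\Big\{f\in L^2(\omega):f\ge0,\ \int f\,d\omega=1\Big\}.$$
For $f\in\mathcal D$, Cauchy–Schwarz gives $f\omega\in\mathcal P_2$. The metric projection onto $\mathcal D$ is $v\mapsto(v-c)_+$, where $c$ normalises the integral.

Assume inductively that $z_k\in\mathcal D$ and that $\gamma_{k-1}\in\mathcal P_2$ is regular. Then $\rho_k$ and $\gamma_k$ are regular elements of $\mathcal P_2$, and
$$A_k\rho_k\ge a_k^2\,\omega.$$
In particular $\rho_k$ has full support, so $u_k:=u_{\rho_k}$ is finite and locally Lipschitz on $\mathbb R^d$. It is integrable for $\rho_k$, hence for $\omega$ and $\gamma_{k-1}$. Additive constants in $u_k$ do not affect (1), so assume $\int u_k\,d\omega=0$.

The Gaussian Poincaré inequality and (5) give
$$a_k^2\|u_k\|^2\le a_k^2\int|\nabla u_k|^2d\omega\le A_k\int|\nabla u_k|^2d\rho_k\le2A_k\big(F(\rho_k)-F(\gamma_k)\big).\tag{8}$$
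Thus $u_k\in L^2(\omega)$, and $z_{k+1}\in\mathcal D$ is the projection of $z_k-a_k(1-a_k)u_k$. So the algorithm is well defined.

Let $f\in\mathcal D$, $\sigma=f\omega$ and $\sigma_k=(1-a_k)\sigma+a_k\omega$. Apply (3) at $\rho_k$ to both $\gamma_{k-1}$ and $\sigma_k$. Since projections are nonexpansive,
$$
\begin{aligned}
A_kF(\rho_k)-A_{k-1}F(\gamma_{k-1})-a_kF(\sigma_k)
&\le\int u_k\,d\big(A_k\rho_k-A_{k-1}\gamma_{k-1}-a_k\sigma_k\big)\\
&=a_k(1-a_k)\langle u_k,z_k-f\rangle\\
&\le\tfrac12\|z_k-f\|^2-\tfrac12\|z_{k+1}-f\|^2+\tfrac12a_k^2\|u_k\|^2 .
\end{aligned}
$$
Insert (8) and $F(\sigma_k)\le F(\sigma)+a_kF(\omega)$ to get
$$A_kF(\gamma_k)+\tfrac12\|z_{k+1}-f\|^2\le A_{k-1}F(\gamma_{k-1})+\tfrac12\|z_k-f\|^2+a_kF(\sigma)+a_k^2F(\omega).$$
Summing over $k$ proves (2).

The fraction in (2) tends to $0$, because $a_k\to0$ and $A_k\to\infty$. The measures $f\omega$ with $f\in\mathcal D$ include all bounded compactly supported densities, so they are dense in $\mathcal P_2$. Since $F$ is continuous, $F(\gamma_k)\to F^*$. Lemma 1 gives $W_2(\gamma_k,\bar\mu)\to0$. ∎

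## 5. Proof of Theorem C

Translate so that $0\in\Omega$, and put $K=\overline\Omega$ and $L=9\kappa D^2$. In this section, densities and unmarked integrals refer to the uniform probability on $\Omega$, and we identify densities with measures. By (6), $\bar\mu$ has a density $\bar\rho\le M$.

For continuous $\varphi$ on $K$, put $\varphi^*(y)=\max_{x\in K}(x\cdot y-\varphi(x))$. For measures on $K$, duality reads
$$\tfrac12W_2^2(\rho,\mu)=\tfrac12\int|x|^2d(\rho+\mu)-\min_\varphi I_\rho(\varphi),\qquad I_\rho(\varphi)=\int\varphi\,d\rho+\int\varphi^*d\mu .$$
The minimum is attained at a convex $\varphi$ with gradients in $K$. If $\rho>0$ on $\Omega$, this is the Brenier potential up to a constant, so $u_\rho$ is continuous on $K$.

### 5.1 Smoothness with respect to the $\chi^2$ divergence

The next lemma is a dual form of the variance inequality of Delalande and Mérigot [DM]. We adapt their log-concavity argument to get an explicit constant. We use Prékopa's theorem: marginals of log-concave functions are log-concave.

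**Lemma 5.** For probability densities $\rho>0$ and $\sigma$ on $\Omega$,
$$F(\sigma)\le F(\rho)+\int u_\rho(\sigma-\rho)+\frac L2\int\frac{(\sigma-\rho)^2}{\rho}.$$

*Proof.* It suffices to treat one term $\mu=\mu^i$. Let $\varphi$ and $\varphi+v$ be minimisers as above for $\rho$ and $\sigma$. Put
$$\psi_t=(\varphi+tv)^*,\qquad\xi=v\circ\nabla\psi_0,\qquad r=\psi_1-\psi_0+\xi .$$
We have $\nabla\psi_0\#\mu=\rho$. Testing the maximum defining $\psi_1(y)$ at $x=\nabla\psi_0(y)$ shows $r\ge0$. Both $v$ and $\psi_0$ are $D$-Lipschitz, so they oscillate by at most $D^2$ on $K$.

Let $\beta=1/(3D^2)$, and let $\nu$ be the probability measure with density proportional to $e^{-\beta\psi_0}p_i$. Then $c\le d\mu/d\nu\le c\kappa e^{1/3}$ for some $c>0$. Add a constant to $v$ so that $\int\xi\,d\nu=0$. Then $|\beta\xi|\le1/3$.

The function $(t,y)\mapsto\psi_t(y)$ is convex. By Prékopa's theorem,
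$$\Lambda(t)=\log\int e^{-\beta(\psi_t-\psi_0)}d\nu$$
is concave. For almost every $y$ the maximiser defining $\psi_0(y)$ is unique, so $\partial_t\psi_t(y)|_{t=0}=-\xi(y)$. Also $|\psi_t-\psi_0|\le|t|\sup_K|v|$. Dominated convergence gives $\Lambda'(0)=0$, and hence $\Lambda(1)\le\Lambda(0)=0$.

This says $\int e^{\beta\xi-\beta r}d\nu\le1$. Therefore
$$\frac{\beta^2}2e^{-1/3}\int\xi^2d\nu\le\int e^{\beta\xi}d\nu-1\le\int e^{\beta\xi}(1-e^{-\beta r})\,d\nu\le\beta e^{1/3}\int r\,d\nu .$$
Passing from $\nu$ to $\mu$,
$$\int v^2\rho=\int\xi^2d\mu\le6e\kappa D^2\int r\,d\mu\le2L\int r\,d\mu .$$
The remainder in the linear expansion of $\frac12W_2^2(\cdot,\mu)$ at $\rho$ is
$$
\begin{aligned}
I_\sigma(\varphi)-I_\sigma(\varphi+v)&=-\int v(\sigma-\rho)-\int r\,d\mu\\
&\le\int\Big(-v(\sigma-\rho)-\frac{v^2\rho}{2L}\Big)\le\frac L2\int\frac{(\sigma-\rho)^2}\rho .\qquad∎
\end{aligned}
$$

### 5.2 The algorithm

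The norm in Lemma 5 depends on $\rho$ and blows up where $\rho$ is small. So Nesterov's accelerated method [N] does not apply directly. We run it in stages, each with a fixed norm. A bounded extra term in the regulariser keeps $\int\bar\rho/w_s$ bounded from stage to stage.

Set $w_0\equiv1$. In stage $s=0,1,\dots$, put $w=w_s$, $n=2^s$ and
$$\mathcal D_w=\Big\{z\in L^\infty(\Omega):\ z\ge\frac w8,\ \int z=1\Big\},\qquad h(z)=8L\int\Big(\frac{z^2}w+4M\frac wz\Big).$$
Let $\gamma_0=z_0$ minimise $h$ on $\mathcal D_w$. For $k=1,\dots,n$, with $\theta_k=2/(k+1)$, set
$$
\begin{aligned}
\rho_k&=(1-\theta_k)\gamma_{k-1}+\theta_kz_{k-1},\\
z_k&=\operatorname*{argmin}_{z\in\mathcal D_w}\Big\{h(z)+\sum_{j\le k}j\int u_{\rho_j}z\Big\},\\
\gamma_k&=(1-\theta_k)\gamma_{k-1}+\theta_kz_k .
\end{aligned}
$$
Put $w_{s+1}=\gamma_n$. Computing $w_s$ takes $2^s-1$ iterations.

The minimisation is pointwise up to one scalar. Let $U=\sum_{j\le k}ju_{\rho_j}$. For $c\in\mathbb R$ and $x\in K$, minimise
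$$8L\big(t^2/w(x)+4Mw(x)/t\big)+(U(x)-c)t\qquad\text{over }t\ge w(x)/8.$$
The unique minimiser is continuous in $(x,c)$. Its integral runs from $1/8$ to $\infty$ as $c$ increases, and choosing $c$ to make it $1$ gives $z_k$. By induction, all the densities above are positive and continuous on $K$.

### 5.3 The rate

Fix a stage. In this subsection put
$$A_k=\frac{k(k+1)}2,\qquad\|f\|^2=\int\frac{f^2}w,\qquad\ell_j(z)=F(\rho_j)+\int u_{\rho_j}(z-\rho_j),\qquad\Psi_k=h+\sum_{j\le k}j\ell_j .$$
By (3), $\ell_j\le F$. The density $z_k$ minimises $\Psi_k$ on $\mathcal D_w$.

*Step 1: $A_kF(\gamma_k)\le\Psi_k(z_k)$.* This is clear for $k=0$. Strong convexity of $h$, the induction hypothesis and $F\ge\ell_k$ give
$$
\begin{aligned}
\Psi_k(z_k)&\ge A_{k-1}F(\gamma_{k-1})+8L\|z_k-z_{k-1}\|^2+k\ell_k(z_k)\\
&\ge A_k\ell_k(\gamma_k)+8L\|z_k-z_{k-1}\|^2 .
\end{aligned}
$$
We have $\gamma_k-\rho_k=\theta_k(z_k-z_{k-1})$, $\rho_k\ge w/8$ and $A_k\theta_k^2\le2$. By Lemma 5, the last expression is at least $A_kF(\gamma_k)$.

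*Step 2: one stage.* Put
$$\Delta_s=F(w_s)-F^*,\qquad P_s=\int\frac{\bar\rho}{w_s},\qquad J(z)=\int\frac{\bar\rho\,w}{z^2},\qquad\sigma=\frac w8+\frac{7\bar\rho}8\in\mathcal D_w .$$
The functional $\Psi_k(z)-32LM\int w/z$ is convex. First-order optimality of $z_k$ therefore gives
$$\Psi_k(\sigma)\ge\Psi_k(z_k)+32LM\int\Big(\frac w\sigma-\frac{2w}{z_k}+\frac{w\sigma}{z_k^2}\Big).$$
Apply $2t-t^2/8\le8$ with $t=w/z_k$. The last integral is then at least $\int w/\sigma-8+\frac78J(z_k)$.

On the other hand,
$$\Psi_k(\sigma)\le A_kF(\sigma)+8L\|\sigma\|^2+32LM\int\frac w\sigma .$$
By convexity, $F(\sigma)\le F^*+\Delta_s/8$. Cauchy–Schwarz gives $\|w\|=1\le\|\bar\rho\|$, so $\|\sigma\|^2\le\|\bar\rho\|^2\le MP_s$. Combining these bounds with Step 1, for $1\le k\le n$,
$$A_k\big(F(\gamma_k)-F^*\big)+28LM\,J(z_k)\le\tfrac18A_n\Delta_s+LM(8P_s+256).\tag{9}$$

*Step 3: induction over stages.* We claim that
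$$P_s\le48,\qquad A_{2^s}\Delta_s\le5120\,LM .$$
This holds for $s=0$, since $P_0=1$, $\Delta_0\le D^2/2$ and $\kappa,M\ge1$.

If it holds for $s$, the right side of (9) is at most $1280\,LM$. Both terms on the left are nonnegative. Taking $k=n$ and using $A_{2n}\le4A_n$ gives the second bound for $s+1$.

Also $J(z_k)\le1280/28<48$ for $1\le k\le n$. The functional $J$ is convex and $w_{s+1}$ is a convex combination of $z_1,\dots,z_n$, so $J(w_{s+1})\le48$. By Cauchy–Schwarz,
$$P_{s+1}\le\sqrt{P_s\,J(w_{s+1})}\le48 .$$
This proves the claim. Since $A_{2^s}\ge4^s/2$,
$$\Delta_s\le10240\,LM\,4^{-s}\le10^5\kappa MD^2\,4^{-s}.$$

### 5.4 Maps and measures

Estimates that turn an objective gap into an error for maps are known; see [CPP, Fo]. We prove the version we need.

By [AC, Prop. 3.8], there are convex $\bar\varphi_i$ with $\nabla\bar\varphi_i\#\bar\mu=\mu^i$ and $\sum\lambda_i\bar\varphi_i\le|x|^2/2$ everywhere, with equality $\bar\mu$-a.e. In particular they are finite and continuous. Put $\psi_i=\bar\varphi_i^{\,*}$. Then $\nabla\psi_i$ takes values in $K$ and is the optimal map from $\mu^i$ to $\bar\mu$.

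Let $S_i$ be the optimal map from $\mu^i$ to $w_s$, and put
$$E_i(y)=\bar\varphi_i(S_i(y))+\psi_i(y)-y\cdot S_i(y)\ge0 .$$
Expanding the transport costs gives
$$\Delta_s=\int\Big(\frac{|x|^2}2-\sum_i\lambda_i\bar\varphi_i\Big)w_s+\sum_i\lambda_i\int E_i\,d\mu^i\ \ge\ \sum_i\lambda_i\int E_i\,d\mu^i .$$

For any vector $v$,
$$\psi_i(y+v)\ge\psi_i(y)+v\cdot S_i(y)-E_i(y),\qquad\psi_i(y-v)\ge\psi_i(y)-v\cdot\nabla\psi_i(y).$$
Add these, with $v=\pm te$ for a unit vector $e$ and $t>0$:
$$t\,\big|e\cdot(S_i-\nabla\psi_i)(y)\big|\le E_i(y)+\big[\psi_i(y+te)+\psi_i(y-te)-2\psi_i(y)\big].$$
The bracket is nonnegative. Its integral along a line parallel to $e$ is $t^2$ times the total increase of the slope, so it is at most $t^2D$. Its $\mu^i$-integral is thus at most $C_\Omega Mt^2$, where $C_\Omega$ depends only on $\Omega$.

Optimise in $t$ and sum over an orthonormal basis to get
$$\sum_i\lambda_i\|S_i-\nabla\psi_i\|_{L^1(\mu^i)}\le2d\sqrt{C_\Omega M\Delta_s}=O(2^{-s}).$$
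The left side bounds $W_1(w_s,\bar\mu)$, and $W_2^2\le DW_1$ for measures on $K$. ∎

## 6. Proof of Theorem D

Let $\gamma$ be a Karcher mean, with associated pair $(X,Y)$. Then $X=b(Y)$. By (4), it suffices to show that $Y$ is an optimal multicoupling.

If $d=1$, all $Y_i$ are nondecreasing functions of $X$. They therefore maximise every $\mathbb E\,Y_iY_j$, which proves case 1.

For the other cases, let $\psi_i$ be the Legendre transform of $\varphi_i$ on $\mathbb R^d$, so that $X=\nabla\psi_i(Y_i)$. By McCann's results on Alexandrov Hessians [Mc, §4 and Appendix], almost surely $H_i=\nabla^2\varphi_i(X)$ is positive definite and $\nabla^2\psi_i(Y_i)=H_i^{-1}$. Differentiate $T_\gamma=\mathrm{id}$ at density points of the set where it holds. This gives
$$\sum_i\lambda_iH_i=I\quad\text{almost surely}.\tag{10}$$
Recall also that the distributional Hessian of a convex function dominates its Alexandrov Hessian.

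*Case 2.* Let $\Omega$ be the convex set. By (10), $\nabla^2\psi_1\ge\lambda_1I$ almost everywhere on $\Omega$, hence in the sense of distributions. So
$$\chi=\big(\psi_1-\lambda_1|y|^2/2\big)/\lambda_2$$
is convex on $\Omega$, and $Y_2=\nabla\chi(Y_1)$. Thus $Y$ maximises $\mathbb E\,Y_1\cdot Y_2$, and is optimal.

*Case 3.* After translations, $\mu^i=N(0,\Sigma_i)$. The matrices $M_i=\mathbb EH_i$ are positive definite, and $\sum\lambda_iM_i=I$. For any row $y$, with $b=b(y)$,
$$2|b|^2=\sum_i2\lambda_i\,b\cdot y_i\le\sum_i\lambda_i\big(b^\top M_ib+y_i^\top M_i^{-1}y_i\big)=|b|^2+\sum_i\lambda_i\,y_i^\top M_i^{-1}y_i .$$
Integrate against an optimal multicoupling, and use convexity of $H\mapsto\operatorname{tr}(\Sigma_iH^{-1})$:
$$V\le\sum_i\lambda_i\operatorname{tr}(\Sigma_iM_i^{-1})\le\sum_i\lambda_i\,\mathbb E\operatorname{tr}\big(\Sigma_i\nabla^2\psi_i(Y_i)\big).$$

We now use Gaussian integration by parts, as in [C]. The density $g_i$ satisfies $\Sigma_i\nabla g_i=-yg_i$. Let $0\le\zeta\le1$ be a smooth compactly supported function equal to $1$ near the origin. Test the nonnegative measure $\operatorname{div}(\Sigma_i\nabla\psi_i)$ against $\zeta(y/R)g_i(y)$. The term containing $\nabla\zeta$ is $O(\mathbb E|X|/R)$. Letting $R\to\infty$ gives
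$$\mathbb E\operatorname{tr}\big(\Sigma_i\nabla^2\psi_i(Y_i)\big)\le\mathbb E\,Y_i\cdot\nabla\psi_i(Y_i)=\mathbb E\,Y_i\cdot X .$$
Hence $V\le\mathbb E\,b(Y)\cdot X=\mathbb E|b(Y)|^2$, and $Y$ is optimal.

Convergence of the original algorithm now follows from the theorem of [ZP, ABCM] quoted in Section 1. ∎
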